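\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nq}{\mathcal N_q(W)}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Prime factorization for Hecke-von Neumann algebras]{Prime factorization for Hecke-von Neumann algebras of Coxeter groups}
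\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every irreducible finite rank Coxeter system which is neither spherical nor affine, and for every deformation multi-parameter, the non-amenable part of the Hecke-von Neumann algebra is a direct sum of prime $\mathrm{II}_1$-factors. Tensor products of these factors have a unique prime factorization, and their tensor decompositions can also be described in the presence of an arbitrary full factor. The Coxeter system need not be right-angled or word hyperbolic.

The proof rests on a combinatorial observation. Away from the proper parabolic subgroups, a finite reflection group measures how far the combinatorial compactification is from being small at infinity. This allows us to place the Hecke operators in a nuclear C$^\ast$-algebra which commutes with the right Hecke action at infinity.
\end{abstract}

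\maketitle

\section*{Introduction}

A $\mathrm{II}_1$-factor is \emph{prime} if it is not a tensor product of two $\mathrm{II}_1$-factors. The first examples with separable predual were the free group factors \cite{Ge}. Ozawa \cite{Ozawa} then showed that von Neumann algebras of word hyperbolic groups are solid, which makes all of their non-amenable subfactors prime. Ozawa and Popa \cite{OP1} proved that a tensor product of such group factors remembers its constituents. Unique prime factorization has since been established for many other classes, see for instance \cite{HI}, \cite{CSS}, \cite{IM}.

We study this problem for Hecke-von Neumann algebras. To a Coxeter system $(W,S)$ and a multi-parameter $q=(q_s)_{s\in S}$ one attaches a tracial von Neumann algebra $\Nq$, which is the group von Neumann algebra of $W$ when $q=1$ (see \cite{Dymara}, \cite[Chapter 19]{Davis}). A decomposition of the system as a direct product gives a tensor decomposition of $\Nq$, and spherical and affine systems give amenable algebras. The natural candidates for primeness are therefore the irreducible finite rank systems which are neither spherical nor affine. We say that these are of \emph{non-affine type}.

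For $q\neq1$ the available structural results need strong assumptions on $W$. In the right-angled case the center of $\Nq$ was determined in \cite{Garncarek} and \cite{RS}, and the algebra is a graph product, so that it can be studied through amalgamated free products (compare \cite{Caspers}, \cite{BCC}). Klisse \cite{Klisse} proved the Akemann-Ostrand property, and hence solidity, if all reflections of $W$ have finite centralizers. Borst, Caspers and Wasilewski \cite{BCW} obtained strong solidity for further word hyperbolic right-angled systems. A general system of non-affine type is out of reach of these arguments. It may contain commuting non-amenable special subgroups, and if all exponents $m_{st}$ are finite, it does not split as an amalgam. For $q=1$ one deals with exact acylindrically hyperbolic groups, whose factors are studied by means of quasi-cocycles in the recent preprint \cite{Negative}. For $q\neq1$ the canonical basis of $\Nq$ is no longer a group of unitaries, and such group-theoretic tools do not apply directly.

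Our first result settles the primeness problem for all systems of non-affine type and all parameters.

\begin{theorem}\label{A}
Let $(W,S)$ be of non-affine type and let $q$ be any multi-parameter. Then
\[
\Nq=\mathcal N_0\oplus\bigoplus_{i\in I}M_i,
\]
where $\mathcal N_0$ is amenable or zero, $I\neq\emptyset$, and every $M_i$ is a full prime $\mathrm{II}_1$-factor. In particular, $\Nq$ is prime whenever it is a factor.
\end{theorem}

We call the $M_i$ \emph{Hecke factors}. For $q$ close to $1$ the whole algebra is a Hecke factor (Remark \ref{near1}). For other parameters $\mathcal N_0$ can be non-zero \cite{Garncarek}. Determining $\mathcal N_0$ and $\#I$ is the factoriality problem, which we do not treat here.

Call two decompositions of a factor as a tensor product of two $\mathrm{II}_1$-factors \emph{equivalent} if one arises from the other by an identification $\cP\ot\cQ=\cP^t\ot\cQ^{1/t}$, $t>0$, followed by a unitary conjugation.

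\begin{theorem}\label{B}
Let $M_1,\dots,M_n$ be Hecke factors, possibly for different systems and parameters, and let $N$ be $\C$ or a full $\mathrm{II}_1$-factor. Every decomposition of $M_1\ot\cdots\ot M_n\ot N$ as a tensor product of two $\mathrm{II}_1$-factors is equivalent to
\[
\Big(\overline{\bigotimes}_{i\in I}M_i\ot N_1\Big)\ot\Big(\overline{\bigotimes}_{i\notin I}M_i\ot N_2\Big)
\]
for some $I\subseteq\{1,\dots,n\}$ and some decomposition $N=N_1\ot N_2$ into possibly trivial factors.
\end{theorem}

In particular, if $M_1\ot\cdots\ot M_n$ is a tensor product of $m$ prime factors, then $m=n$, and these factors are the $M_i$ up to order and amplification. The results also apply to groups acting on buildings, such as complete Kac-Moody groups over finite fields.

\begin{corollary}\label{C}
Let $G$ be a closed, strongly transitive group of type-preserving automorphisms of a locally finite thick building of non-affine type, and let $B$ be a chamber stabilizer. The commutant of the representation of $G$ on $\ell^2(G/B)$ is the direct sum of an amenable algebra and a non-empty family of prime $\mathrm{II}_1$-factors.
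\end{corollary}

All of this follows from a dichotomy for subalgebras with a large asymptotic commutant. The notation is explained in Section \ref{sec1}.

\begin{theorem}\label{D}
Let $(W,S)$ be of non-affine type, let $N$ be a tracial von Neumann algebra, put $\M=\Nq\ot N$, and let $\cP\subseteq p\M p$ be a von Neumann subalgebra. Assume that $(v_n)$ is a bounded sequence in $p\M p$ with $\inf_n\|v_n\|_2>0$ and
\[
\|xv_n-v_nx\|_2\to0,\qquad \|\E_N(av_nb)\|_2\to0\qquad(x\in\cP,\ a,b\in\M).
\]
Then at least one of the following statements holds:
\begin{enumerate}
\item $\cP p_0$ is amenable relative to $N$ for some non-zero projection $p_0\in\cP'\cap p\M p$;
\item $\cP\prec\mathcal N_q(W_J\times W_{J^\perp})\ot N$ for some essential subset $\emptyset\neq J\subsetneq S$.
\end{enumerate}
\end{theorem}

We follow Ozawa's method \cite{Ozawa}, which asks for a nuclear C$^\ast$-algebra that contains the left action and commutes with the right action at infinity. The crossed product of $W$ with its combinatorial compactification $\overline{(W,S)}$ is nuclear and contains the left Hecke operators. However, this compactification is small at infinity only if all reflection centralizers are finite \cite{Klisse}. Our main new ingredient is Theorem \ref{finite}: along an ultrafilter on $W$ which avoids all cosets of proper parabolic subgroups, right translations move the limit point only within an orbit of a finite reflection group. We absorb these finite groups into the unit fiber of a Fell bundle, whose C$^\ast$-algebra has the required properties. The remaining non-principal ultrafilters lead to alternative (2).\\

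\noindent\emph{Structure.} Section \ref{sec1} fixes notation and states the results that we quote. Section \ref{sec2} contains the combinatorics of ultrafilters on Coxeter groups. In Section \ref{sec3} we translate it into statements about Hecke operators. The results stated above are proved in Section \ref{sec4}.

\section{Preliminaries and notation}\label{sec1}

\subsection{General notation}

Tracial von Neumann algebras have separable predual and come with a faithful normal tracial state $\tau$. We write $\E_\cQ$ for the trace-preserving conditional expectation onto a subalgebra $\cQ$, and $\odot$, $\otimes_{\min}$, $\ot$ for the algebraic, minimal and von Neumann algebraic tensor products. ``Unital completely positive'' is abbreviated to u.c.p.

\subsection{Coxeter groups}

Our references are \cite{BB} and \cite{Davis}. Let $(W,S)$ be a finite rank Coxeter system with word length $|\cdot|$. A \emph{reflection} is a conjugate of an element of $S$. The set $\Inv(w)$ of reflections $r$ with $|rw|<|w|$ has $|w|$ elements, and
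\begin{equation}\label{cocycle}
\Inv(vw)=\Inv(v)\,\triangle\,v\Inv(w)v^{-1}.
\end{equation}
Thus $|vw|=|v|+|w|$ if and only if $\Inv(v^{-1})\cap\Inv(w)=\emptyset$. The weak right order is given by $v\leq w\Leftrightarrow\Inv(v)\subseteq\Inv(w)$.

For $J\subseteq S$ let $W_J$ be the subgroup generated by $J$, and let $J^\perp$ be the set of all $s\in S\setminus J$ which commute with $J$. One has $\Inv(w)\subseteq W_J$ for $w\in W_J$. Let $W^J$ be the set of shortest representatives of the cosets $wW_J$, so that $|dk|=|d|+|k|$ for $d\in W^J$, $k\in W_J$. Conjugates of the groups $W_J$ are called \emph{parabolic}. We call $J$ \emph{essential} if every irreducible component of $J$ generates an infinite group; this includes $J=\emptyset$. We use the following standard facts, see \cite{Deodhar}, \cite[Sections 2 and 3]{Krammer} and \cite[Section 2]{CM}.

\begin{itemize}
\item[(C1)] Intersections of parabolic subgroups are parabolic, so every subset $H$ has a \emph{parabolic closure} $\Pc(H)$. A parabolic subgroup contained in $W_J$ is $W_J$-conjugate to some $W_I$, $I\subseteq J$. In particular, descending chains of parabolic subgroups terminate.
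\item[(C2)] Finite subgroups have finite parabolic closure. Their orders are therefore bounded.
\item[(C3)] If $J$ is essential, the normalizer of $W_J$ is $W_{J\cup J^\perp}$, and parabolic subgroups properly contained in $W_J$ have infinite index in $W_J$.
\end{itemize}

Consequently, every parabolic subgroup has a smallest parabolic subgroup of finite index, its \emph{essential part}, obtained by discarding the finite components. For the rest of the paper $(W,S)$ is of non-affine type. By irreducibility, $J\cup J^\perp\neq S$ whenever $\emptyset\neq J\subsetneq S$. We also need two deeper results. Here $C_W(\cdot)$ denotes the centralizer.

\begin{itemize}
\item[(C4)] Every subgroup $H$ contains an element $h$ such that $\Pc(h)$ has finite index in $\Pc(H)$ \cite[Corollary 2.17]{CM}.
\item[(C5)] If $\Pc(h)=W$, then $\langle h\rangle$ has finite index in $C_W(h)$ \cite[Corollary 6.3.10]{Krammer}.
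\end{itemize}

\begin{lemma}\label{centralizer}
If $H\subseteq W$ is generated by finitely many reflections and $\Pc(H)=W$, then $C_W(H)$ is finite.
\end{lemma}

\begin{proof}
By (C4) and (C3) there is $h\in H$ with $\Pc(h)=W$, and $h$ has infinite order by (C2). If $C_W(H)\subseteq C_W(h)$ were infinite, then by (C5) it would contain a non-trivial power of $h$. This power would be central in $H$. But $H$ is itself a finitely generated Coxeter group \cite{Dyer}, so its center is finite.
\end{proof}

\subsection{The combinatorial compactification}

Following \cite{Klisse}, let $\overline{(W,S)}$ be the spectrum of the C$^\ast$-subalgebra of $\ell^\infty(W)$ generated by the indicator functions of the sets $\{w\mid v\leq w\}$, $v\in W$. It is a left equivariant compactification of $W$. In \cite[Section 3]{Klisse} it is identified with a compactification of Caprace and L\'ecureux \cite{CL}, and the following is deduced from \cite{Lecureux}.

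\begin{theorem}[\cite{Lecureux}, \cite{Klisse}]\label{amenable}
The action $W\curvearrowright\overline{(W,S)}$ is amenable. That is, there are continuous maps $m_i:\overline{(W,S)}\to\mathrm{Prob}(W)$ with $\sup_x\|v.m_i^x-m_i^{v.x}\|_1\to0$ for every $v\in W$.
\end{theorem}

After a small perturbation we may assume that for each $i$ all measures $m_i^x$ are supported in one finite set.

\subsection{Multi-parameter Hecke algebras}

A \emph{multi-parameter} is a tuple $q\in\mathbb R_{>0}^S$ with $q_s=q_t$ for conjugate generators $s,t$. Put $c_s=q_s^{1/2}-q_s^{-1/2}$. The Hecke algebra $\C_q[W]$ has a basis $(T_w)_{w\in W}$ with $T_w^\ast=T_{w^{-1}}$, $T_s^2=1+c_sT_s$, and $T_vT_w=T_{vw}$ whenever $|vw|=|v|+|w|$. This basis is orthonormal for the trace $\tau(T_w)=\delta_{w,e}$, so the GNS space is $\ell^2(W)$. Left and right multiplication by $T_s$ are given by
\begin{equation}\label{generators}
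T_s=\lambda_s+c_sP_s,\qquad T_s^r=\rho_s+c_sP_s^r
\end{equation}
(compare \cite{Caspers}, \cite{Klisse}). Here $\lambda$ and $\rho$ are the regular representations of $W$, and $P_s,P_s^r\in\ell^\infty(W)$ are the indicator functions of $\{w\mid|sw|<|w|\}$ and $\{w\mid|ws|<|w|\}$. The norm closure and the weak closure of $\C_q[W]$ are denoted by $C^\ast_{r,q}(W)$ and $\Nq$. The first is exact and the second is non-amenable \cite[Theorems 6.1 and 6.2]{CKL}.

Given a tracial von Neumann algebra $N$ we put
\[
\M=\Nq\ot N,\qquad\cA=\C_q[W]\odot N,\qquad\M_J=\mathcal N_q(W_J)\ot N\quad(J\subseteq S).
\]
The expectation $\E_J$ onto $\M_J$ annihilates $T_w\otimes x$ for $w\notin W_J$. Note that $\M_\emptyset=N$.

\subsection{Intertwining and relative amenability}

Let $\cP\subseteq p\M p$ and $\cQ\subseteq\M$ be von Neumann subalgebras, and let $\langle\M,e_\cQ\rangle$ be the basic construction.

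\begin{theorem}[{\cite[Section 2]{Popa}}]\label{popa}
The following statements are equivalent. If they hold, we write $\cP\prec\cQ$.
\begin{enumerate}
\item There are projections $p_0\in\cP$, $f\in\cQ$, a normal unital $\ast$-homomorphism $\theta:p_0\cP p_0\to f\cQ f$ and a non-zero partial isometry $y\in p_0\M f$ with $xy=y\theta(x)$ for all $x\in p_0\cP p_0$.
\item No sequence of unitaries $u_n\in\cP$ satisfies $\|\E_\cQ(au_nb)\|_2\to0$ for all $a,b\in\M$.
\item The $\cP$-bimodule $pL^2(\langle\M,e_\cQ\rangle)p$ has a non-zero central vector.
\end{enumerate}
\end{theorem}

If $\cP\nprec\cQ_j$ for finitely many subalgebras $\cQ_j$, then one sequence of unitaries violates (2) for all $j$ simultaneously \cite[proof of Theorem 4.3]{IPP}.

One calls $\cP$ \emph{amenable relative to} $N$ if the trace of $p\M p$ extends to a $\cP$-central positive functional on $p\langle\M,e_N\rangle p$. In that case the $\cP$-bimodule $pL^2(\langle\M,e_N\rangle)p$ weakly contains $L^2(\cP)$, see \cite[Section 2.2]{OP2}. In our setting $\langle\M,e_N\rangle=\mathcal B(\ell^2(W))\ot N$.

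\section{Ultrafilters on Coxeter groups}\label{sec2}

Let $\beta W$ be the space of ultrafilters on $W$, with the commuting left and right actions of $W$. A subset $X\subseteq W$ defines the clopen set $\overline X=\{\xi\in\beta W\mid X\in\xi\}$. These sets generate the Baire $\sigma$-algebra.

\subsection{The parabolic closure of an ultrafilter}

\begin{definition}
A subgroup $H\subseteq W$ \emph{carries} $\xi\in\beta W$ if $Hh\in\xi$ for some $h\in W$.
\end{definition}

The subgroups which carry $\xi$ are closed under finite intersections and under passage to subgroups of finite index. By (C1) there is a smallest parabolic subgroup $\Pc(\xi)$ which carries $\xi$, and it is conjugate to $W_J$ for some essential $J$. Clearly $\Pc(v\xi w)=v\Pc(\xi)v^{-1}$ for $v,w\in W$. For essential $J$ put
\[
Z_J=\{\xi\in\beta W\mid\Pc(\xi)=W_J\}.
\]
This is a right invariant Baire set, since there are only countably many cosets of parabolic subgroups. We have $Z_\emptyset=W$, and the set $Z_S$ is invariant on both sides. By (C3), $Z_J$ is invariant under left translation by $W_{J\cup J^\perp}$, its translates $dZ_J$ with $d\in W^{J\cup J^\perp}$ are pairwise disjoint, and
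\begin{equation}\label{cover}
\beta W=\bigcup_{J\text{ essential}}\ \bigcup_{d\in W^{J\cup J^\perp}}dZ_J.
\end{equation}

\begin{lemma}\label{additive}
Let $J$ be essential, $\xi\in Z_J$ and $d\in W^{J\cup J^\perp}$. Then $|dw|=|d|+|w|$ for $\xi$-almost all $w\in W$.
\end{lemma}

\begin{proof}
Assume the contrary. Since $\Inv(d^{-1})$ is finite, some $r\in\Inv(d^{-1})$ lies in $\Inv(w)$ for $\xi$-almost all $w$. From $|dr|<|d|$ we get $r\notin W_{J\cup J^\perp}$.

Choose $h$ with $W_Jh\in\xi$ and write $w=kh$ with $k\in W_J$. As $r\notin\Inv(k)$, formula \eqref{cocycle} gives $k^{-1}rk\in\Inv(h)$ for $\xi$-almost all $w$. The set $\Inv(h)$ is finite, so $k^{-1}rk$ is constant on a member of $\xi$. This means that $W_J\cap C_W(r)$ carries $\xi$, and hence so does the larger parabolic subgroup $W_J\cap rW_Jr$. By minimality, $W_J\subseteq rW_Jr$. Since $r$ is an involution, it normalizes $W_J$. This contradicts (C3).
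\end{proof}

\subsection{Smallness at infinity up to a finite group}

For $\xi\in\beta W$ let $F(\xi)$ be the subgroup generated by all reflections $r$ for which $C_W(r)$ carries $\xi$. Then
\[
F(v\xi w)=vF(\xi)v^{-1}\qquad(v,w\in W),
\]
and $\{\xi\mid u\in F(\xi)\}$ is a Baire set for each $u\in W$. Let $\pi:\beta W\to\overline{(W,S)}$ be the continuous extension of the inclusion of $W$. It is left equivariant.

\begin{theorem}\label{finite}
Let $\xi\in Z_S$. Then $F(\xi)$ is finite, and the probability measure
\[
\nu_\xi=\frac1{\#F(\xi)}\sum_{u\in F(\xi)}\delta_{u.\pi(\xi)}
\]
on $\overline{(W,S)}$ satisfies $\nu_{v\xi w}=v.\nu_\xi$ for all $v,w\in W$. Moreover, if $s\in S\setminus F(\xi)$, then $P_s\in C(\beta W)$ is constant on $\xi W$.
\end{theorem}

\begin{proof}
\emph{Finiteness:} Let $H$ be generated by finitely many reflections whose centralizers carry $\xi$. By (C2) it suffices to show that $H$ is finite. Assume it is not. The essential part of $\Pc(H)$ is then conjugate to $W_J$ with $J\neq\emptyset$, and it is normalized by $C_W(H)$. Since $C_W(H)$ carries $\xi$, so does a conjugate of $W_{J\cup J^\perp}$, by (C3). As $\xi\in Z_S$, this forces $J=S$. By Lemma \ref{centralizer} the group $C_W(H)$ is finite. Hence $\xi$ is principal, a contradiction.

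\emph{Invariance:} Left equivariance of $\nu$ is clear, so let $t\in S$ and compare $\xi$ with $\xi t$. By \eqref{cocycle},
\begin{equation}\label{flip}
\Inv(wt)\,\triangle\,\Inv(w)=\{wtw^{-1}\}.
\end{equation}
For a reflection $r$, the set $X_r=\{w\mid wtw^{-1}=r\}$ is empty or a coset $C_W(r)h$. We distinguish two cases.
\begin{itemize}
\item \emph{Case 1:} $X_r\in\xi$ for some $r$. Then $r\in F(\xi)=F(\xi t)$ and $\xi t=r\xi$, so $\nu_{\xi t}=\nu_\xi$.
\item \emph{Case 2:} No $X_r$ belongs to $\xi$. For each $v\in W$ we then have $wtw^{-1}\notin\Inv(v)$ for $\xi$-almost all $w$. For these $w$, \eqref{flip} gives $v\leq w\Leftrightarrow v\leq wt$. Thus $\pi(\xi t)=\pi(\xi)$, and again $\nu_{\xi t}=\nu_\xi$.
\end{itemize}
Finally, if $s\notin F(\xi)$, then $X_s\notin\xi$, and \eqref{flip} shows that $P_s(\xi t)=P_s(\xi)$. Induction on the word length completes the proof.
\end{proof}

If all reflection centralizers are finite, then $F(\xi)$ is trivial for every non-principal $\xi$ and only Case 2 occurs. This is the situation of \cite[Section 3.3]{Klisse}.

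\section{Hecke operators at infinity}\label{sec3}

\subsection{The ultrapower representation}

Let $\cK$ be the Hilbert space ultrapower of $L^2(\M)=\ell^2(W)\otimes L^2(N)$ along a fixed free ultrafilter on $\mathbb N$. Every bounded operator on $L^2(\M)$ acts on $\cK$. In particular, $\M$ acts on the left and on the right, although these actions need not be normal. We call $v\in\cK$ \emph{bounded} if it is represented by a norm bounded sequence in $\M$. For such $v$ the vectors $av$ and $va$, $a\in\M$, are again bounded, and they depend $\|\cdot\|_2$-continuously on $a$.

The representation of $\ell^\infty(W)=C(\beta W)$ on $\cK$ extends by the spectral theorem to a representation $\chi$ of the bounded Baire functions on $\beta W$. We write $\chi(Z)$ for the projection associated with a Baire set $Z$. The map $Z\mapsto\chi(Z)$ is strongly $\sigma$-additive and covariant for $\lambda$ and $\rho$, and its range commutes with both actions of $N$. So by \eqref{generators}, $\chi(g)$ commutes with the right action of $\cA$ if $g$ is right invariant, and with the left action of $\cA$ if $g$ is left invariant.

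\begin{lemma}\label{basic}
The following statements hold:
\begin{enumerate}
\item If $T\in\mathcal B(\cK)$ commutes with the right action of $\cA$, then $\langle T(vx),v'\rangle=\langle Tv,v'x^\ast\rangle$ for all bounded $v,v'\in\cK$ and all $x\in\M$.
\item Let $X\subseteq W$, $J\subseteq S$ and $v\in\cK$. If $\chi(\overline X)(avb)=0$ for all $a,b\in\C_q[W_J]$, then $\chi(\overline{kXl})v=0$ for all $k,l\in W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) both sides are $\|\cdot\|_2$-continuous in $x$, and they agree on $\cA$. For (2) let $s\in J$. By \eqref{generators},
\[
\lambda_s\chi(\overline{sX})=\chi(\overline X)\lambda_s=\chi(\overline X)T_s-c_sP_s\chi(\overline X).
\]
So the hypothesis passes from $X$ to $sX$, and in the same way to $Xs$.
\end{proof}

\subsection{Proper parabolic subgroups}

For essential $J$ put $e_J=\chi(Z_J)$. These projections commute with the right action of $\cA$. With respect to the left action they behave like Jones projections.

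\begin{proposition}\label{jones}
Let $J$ be essential and $K=J\cup J^\perp$. For $a\in\cA$ and $d\in W^K$ we have
\[
e_Jae_J=\E_K(a)e_J=e_J\E_K(a)\qquad\text{and}\qquad\chi(dZ_J)=T_de_JT_d^\ast.
\]
\end{proposition}

\begin{proof}
The operators $T_d$ and $\lambda_d$ agree on all basis vectors $\delta_w$ with $|dw|=|d|+|w|$. So Lemma \ref{additive} gives $T_de_J=\lambda_de_J$, and the second formula follows. Since $Z_J$ is invariant under $W_K$, \eqref{generators} shows that $e_J$ commutes with $T_k$ for all $k\in W_K$. Therefore
\[
e_JT_{dk}e_J=e_J\lambda_de_JT_k=\chi(Z_J\cap dZ_J)\lambda_dT_k.
\]
This equals $e_JT_k$ if $d=e$ and vanishes otherwise.
\end{proof}

\subsection{A nuclear C$^\ast$-algebra}

The subspace $e_S\cK$ is invariant under $\lambda$, $\rho$, $\chi$ and both actions of $\cA$.

\begin{theorem}\label{nuclear}
There is a nuclear C$^\ast$-algebra $\fB\subseteq\mathcal B(e_S\cK)$ which contains the left action of $C^\ast_{r,q}(W)$ and commutes with the left action of $N$ and with the right action of $\cA$.
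\end{theorem}

\begin{proof}
All operators are restricted to $e_S\cK$. For $u\in W$ put
\[
f_u=\chi(\{\xi\in Z_S\mid u\in F(\xi)\}).
\]
These projections commute with the right action of $\cA$, and $\lambda_vf_u\lambda_v^\ast=f_{vuv^{-1}}$. Let $\fZ$ be the C$^\ast$-algebra generated by the range of $\chi$ and the partial isometries $\lambda_uf_u$, $u\in W$. It is normalized by $\lambda(W)$.

\emph{Step 1: $\fZ$ is subhomogeneous.} For a finite subgroup $F\subseteq W$ let $z_F=\chi(\{\xi\in Z_S\mid F(\xi)=F\})$. By Theorem \ref{finite} these countably many projections have sum $1$. If $u\in F$, then $z_F\leq f_u$ and $z_F$ commutes with $\lambda_u$. If $u\notin F$, then $z_F$ annihilates $\lambda_uf_u=f_u\lambda_u$ from both sides. So $z_F$ is central in $\fZ$, and $z_F\fZ$ is a quotient of the crossed product of an abelian C$^\ast$-algebra by $F$. Its irreducible representations have dimension at most $\#F$. By (C2), $\fZ$ embeds into a product of matrix algebras of bounded size. Hence all C$^\ast$-subalgebras of $\fZ$ are subhomogeneous, and in particular nuclear.

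\emph{Step 2: A Fell bundle.} For $v\in W$ define
\[
\fB_v=\{b\in\lambda_v\fZ\mid b\text{ commutes with the right action of }\cA\}.
\]
These are closed subspaces with $\fB_v\fB_w\subseteq\fB_{vw}$ and $\fB_v^\ast=\fB_{v^{-1}}$. They thus form a Fell bundle over $W$, whose unit fiber is nuclear by Step 1. Let $\fB$ be their closed linear span. It is a quotient of the full cross-sectional C$^\ast$-algebra of the bundle, and it has the asserted commutation properties.

For $s\in S$ we have
\[
T_s=T_sf_s+c_sP_s(1-f_s)+\lambda_s(1-f_s).
\]
The first summand lies in $\fZ$ by \eqref{generators}, and it commutes with the right action because $T_s$ and $f_s$ do. So it belongs to $\fB_e$. The second is the image under $\chi$ of a right invariant function, by the last assertion of Theorem \ref{finite}. So it also belongs to $\fB_e$. It follows that the third summand commutes with the right action and lies in $\fB_s$. Hence $T_s\in\fB$.

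\emph{Step 3: The approximation property.} With $m_i$ as in Theorem \ref{amenable} put $\mu_i^\xi=\int m_i^x\,d\nu_\xi(x)$ for $\xi\in Z_S$. These probability measures depend on $\xi$ in a Baire measurable way. By Theorem \ref{finite},
\[
\mu_i^{u\xi w}=\mu_i^\xi\quad(u\in F(\xi),\ w\in W),\qquad\sup_{\xi\in Z_S}\|v.\mu_i^\xi-\mu_i^{v\xi}\|_1\to0\quad(v\in W).
\]
Let $a_i(w)$ be the image under $\chi$ of the function $\xi\mapsto\mu_i^\xi(w)^{1/2}$. By the first relation, $a_i(w)$ is central in $\fZ$ and belongs to $\fB_e$. The function $a_i$ is finitely supported and $\sum_wa_i(w)^2=1$. For $b\in\fB_v$ centrality gives $ba_i(w)=\lambda_va_i(w)\lambda_v^\ast b$. Therefore
\[
\sum_{w\in W}a_i(vw)\,b\,a_i(w)=\chi(g_i)b,\qquad\text{where }g_i(\xi)=\sum_{w\in W}\mu_i^\xi(vw)^{1/2}\mu_i^{v^{-1}\xi}(w)^{1/2}.
\]
Since $0\leq1-g_i(\xi)\leq\frac12\|\mu_i^\xi-v.\mu_i^{v^{-1}\xi}\|_1$, this expression converges to $b$ in norm.

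The existence of such functions $a_i$ is Exel's approximation property. If a Fell bundle has this property and its unit fiber is nuclear, then its full and reduced cross-sectional C$^\ast$-algebras coincide and are nuclear \cite[Theorem 20.6 and Proposition 25.10]{Exel}. Hence the quotient $\fB$ is nuclear.
\end{proof}

\section{Applications to Hecke-von Neumann algebras}\label{sec4}

\subsection{Asymptotic commutants}

The first step of the next proof moves the sequence $(v_n)$ into $e_S\cK$. The other two steps adapt Ozawa's argument from \cite{Ozawa}. They use two consequences of the exactness of $C^\ast_{r,q}(W)$.

\begin{itemize}
\item[(E1)] Let a normal representation of $\Nq$ commute with a unital C$^\ast$-algebra $D$. If the product map is continuous on $C^\ast_{r,q}(W)\otimes_{\min}D$, then it is continuous on $\Nq\otimes_{\min}D$. This follows from local reflexivity, see \cite[Lemma 9.2.9]{BO}.
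\item[(E2)] The algebra $\Nq$ is weakly exact. Thus there are normal u.c.p.\ maps $\varphi_j:\Nq\to M_{k_j}(\C)$ and u.c.p.\ maps $\psi_j:\varphi_j(\Nq)\to\Nq$ with $\psi_j\circ\varphi_j\to\id$ in the point-ultraweak topology, see \cite{Ozawa2} and \cite[Chapter 14]{BO}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{D}]
Assume that (2) fails. The sequence $(v_n)$ defines a non-zero bounded vector $v=pvp\in\cK$ with $xv=vx$ for all $x\in\cP$.

\emph{Step 1: $v\in e_S\cK$.} For $w\in W$ we have $\|\chi(\{w\})v\|=\lim_n\|\E_N(T_w^\ast v_n)\|_2=0$, so $e_\emptyset v=0$. Now let $\emptyset\neq J\subsetneq S$ be essential and put $K=J\cup J^\perp$. We claim that $e_J(av)=0$ for every $a\in\cA$.

Let $\Pi$ be the projection onto the closed span of the vectors $be_J(cv)$ with $b,c\in\cA$. By Proposition \ref{jones} this subspace is invariant under $e_J$ and the left action of $\cA$, so $\Pi$ commutes with both. As the subspace contains $e_J(yv)$, we get $e_J(yv)=e_Jy\Pi v$ for $y\in\cA$. Given $\varepsilon>0$, choose a finite sum with $\|\Pi v-\sum_lb_le_J(c_lv)\|\leq\varepsilon$. By Proposition \ref{jones},
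\begin{align*}
\|e_J(yv)\|&\leq\varepsilon\|y\|+\sum_l\|e_J(\E_K(yb_l)c_lv)\|\\
&\leq\varepsilon\|y\|+\sup_n\|v_n\|\sum_l\|c_l\|\,\|\E_K(yb_l)\|_2.
\end{align*}
By Kaplansky's density theorem the resulting inequality holds for all $y\in\M$.

Since $\cP\nprec\M_K$, there are unitaries $u_k\in\cP$ with $\|\E_K(au_kb_l)\|_2\to0$ for every $l$. On the other hand, Lemma \ref{basic}(1) gives
\[
\|e_J(au_kv)\|^2=\langle e_J(avu_k),avu_k\rangle=\|e_J(av)\|^2.
\]
Taking $y=au_k$ and letting $k\to\infty$ we find $\|e_J(av)\|\leq\varepsilon\|a\|$, which proves the claim. It follows that $\chi(dZ_J)v=T_de_J(T_d^\ast v)=0$ for all $d\in W^K$. By \eqref{cover}, $v=e_Sv$.

\emph{Step 2: A u.c.p.\ map on $\mathcal B(\ell^2(W))$.} By Step 1 and $\|\cdot\|_2$-continuity, $a\mapsto av$ defines a non-zero bounded operator $V:L^2(\M)p\to e_S\cK$. It intertwines the left actions of $\M$ and the right actions of $\cP$. Hence $V^\ast V$ is right multiplication by a non-zero positive element $h\in\cP'\cap p\M p$. Choose $\delta>0$ such that $p_0=1_{[\delta,\infty)}(h)\neq0$. Then $V_0\eta=V(\eta h^{-1/2}p_0)$ is an isometry on $\mathcal H=L^2(\M)p_0$ with the same intertwining properties, and it maps $\M p_0$ to bounded vectors.

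Let $D\subseteq\mathcal B(\mathcal H)$ be the C$^\ast$-algebra generated by the left action of $N$ and the right action of $\cP$. By Theorem \ref{nuclear} and Lemma \ref{basic}(1), the u.c.p.\ map $b\mapsto V_0^\ast bV_0$ sends $\fB$ into $D'$. On $C^\ast_{r,q}(W)$ it gives the left action on $\mathcal H$. Since $\fB$ is nuclear, the product map on $\mathcal H$ is continuous on $C^\ast_{r,q}(W)\otimes_{\min}D$, and by (E1) also on $\Nq\otimes_{\min}D$. Extend it to $\mathcal B(\ell^2(W))\otimes_{\min}D$ by Arveson's theorem. As $D$ lies in the multiplicative domain of the extension, we obtain a u.c.p.\ map
\[
\Theta_0:\mathcal B(\ell^2(W))\to D'
\]
which extends the left action of $\Nq$.

\emph{Step 3: Relative amenability.} Take $\varphi_j$, $\psi_j$ as in (E2). Extend $\varphi_j$ to a normal u.c.p.\ map on $\mathcal B(\ell^2(W))$, and extend $\psi_j$ to a u.c.p.\ map $M_{k_j}(\C)\to\mathcal B(\ell^2(W))$. Let $\Theta_j$ be the composition
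\[
\mathcal B(\ell^2(W))\ot N\xrightarrow{\ \varphi_j\otimes\id\ }M_{k_j}(\C)\otimes N\xrightarrow{\ m\otimes x\,\mapsto\,\Theta_0(\psi_j(m))x\ }\mathcal B(\mathcal H).
\]
It is u.c.p., its range commutes with the right action of $\cP$, and on $\M$ it equals the normal map $(\psi_j\circ\varphi_j)\otimes\id:\M\to\M$ followed by the left action. By the Hahn-Banach theorem, suitable convex combinations of the maps $\psi_j\circ\varphi_j$ converge to the identity pointwise in norm on the predual of $\Nq$. Their tensor products with $\id_N$ then converge point-ultraweakly to $\id_\M$. Let $\Theta$ be a point-ultraweak cluster point of the corresponding convex combinations of the $\Theta_j$. It extends the left action of $\M$, so it is $\M$-bimodular, and its range commutes with the right action of $\cP$.

The positive functional $\phi(T)=\langle\Theta(T)p_0,p_0\rangle$ restricts to the trace on $p_0\M p_0$. For $x\in\cP p_0$ we have
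\[
\phi(Tx)=\langle(\Theta(T)p_0)x,p_0\rangle=\langle\Theta(T)p_0,x^\ast\rangle=\phi(xT).
\]
This proves (1).
\end{proof}

\subsection{Tensor factors and parabolic subalgebras}

For a tensor factor, the second alternative of Theorem \ref{D} can only occur in a trivial way.

\begin{proposition}\label{regular}
Let $z\in\M$ be a central projection, and let $\cP\subseteq z\M$ be a von Neumann subalgebra which together with its relative commutant generates $z\M$. If $\cP\prec\M_J$ for some $J\subsetneq S$, then $\cP\prec N$.
\end{proposition}

\begin{proof}
Choose $J\subsetneq S$ minimal with $\cP\prec\M_J$. If $J_1$ is an irreducible component of $J$ with $W_{J_1}$ finite, then $\E_J(x)=\sum_{k\in W_{J_1}}T_k\E_{J\setminus J_1}(T_k^\ast x)$, and Theorem \ref{popa}(2) gives $\cP\prec\M_{J\setminus J_1}$. So $J$ is essential. Assume that $J\neq\emptyset$, so that $K=J\cup J^\perp\neq S$.

Take $p_0$, $f$, $\theta$ and $y$ as in Theorem \ref{popa}(1), and put $g=y^\ast y$. The element $\E_J(g)$ commutes with the range of $\theta$. After cutting down $\theta$, we may therefore assume that its support is $f$. By minimality there are unitaries $x_n\in p_0\cP p_0$ with $\|\E_I(ax_nb)\|_2\to0$ for all $I\subsetneq J$ and $a,b\in\M$. The unitaries $u_n=\theta(x_n)\in f\M_Jf$ satisfy $u_n\E_J(g)=\E_J(y^\ast x_ny)$. Hence $\|\E_I(au_n\E_J(g)b)\|_2\to0$ for $a,b\in\M_J$. Since $\E_J(g)\M_J$ is $\|\cdot\|_2$-dense in $f\M_J$, we obtain
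\begin{equation}\label{escape}
\|\E_I(au_nb)\|_2\to0\qquad(I\subsetneq J,\ a,b\in\M_J).
\end{equation}
Let $u\in\chi(\overline{W_J})\cK$ be the bounded vector defined by $(u_n)$. By (C1), every ultrafilter in $\overline{W_J}\setminus Z_J$ contains a set $kW_Il$ with $I\subsetneq J$ and $k,l\in W_J$. So \eqref{escape} and Lemma \ref{basic}(2) show that $u=e_Ju$.

\smallskip
\emph{Claim.} Every $x\in f\M f$ which commutes with all $u_n$ belongs to $\M_K$.

\emph{Proof of Claim.} For $a\in\cA$ we have $e_J(ua)=ua$, and $e_J(au)=\E_K(a)u$ by Proposition \ref{jones}. Both identities extend to $a\in\M$ by continuity. The element $x'=x-\E_K(x)\in f\M f$ also commutes with all $u_n$. Hence $ux'=e_J(ux')=e_J(x'u)=0$, and $\|x'\|_2=\|ux'\|=0$. The claim follows.
\smallskip

Let $a\in\cP$ and $b\in\cP'\cap z\M$. Then $y^\ast by$ commutes with the range of $\theta$, so
\[
y^\ast aby=\theta(p_0ap_0)\,y^\ast by\in\M_K.
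\]
The products $ab$ span a weakly dense subalgebra of $z\M$. It follows that $g\M g=y^\ast\M y\subseteq\M_K$. In particular $g\in\M_K$, and for $s\in S\setminus K$ we get
\begin{equation}\label{zero}
gT_sg=\E_K(gT_sg)=g\E_K(T_s)g=0.
\end{equation}

Now write $g=\sum_{k\in W_K}T_k\otimes g_k$ in $L^2(\M)$. Then $T_sg=\sum_kT_{sk}\otimes g_k$ and $gT_s=\sum_kT_{ks}\otimes g_k$. If $sk=ls$ with $k,l\in W_K$, then $s\in\Inv(ls)=\Inv(l)\cup\{lsl^{-1}\}$. Thus $l$ commutes with $s$, and $k=l$. Consequently,
\[
\|gT_sg\|_2^2=\langle T_sg,gT_s\rangle=\sum_{k\in W_K\cap C_W(s)}\|g_k\|_2^2\geq\|\E_N(g)\|_2^2>0.
\]
This contradicts \eqref{zero}. Hence $J=\emptyset$.
\end{proof}

\begin{corollary}\label{full}
The algebra $\Nq$ is the direct sum of an amenable algebra and a non-empty family of full $\mathrm{II}_1$-factors.
\end{corollary}

\begin{proof}
Take $N=\C$. Let $z$ be the largest central projection such that $\cP=z\Nq$ has no amenable direct summand. It is non-zero because $\Nq$ is not amenable. Alternative (1) of Theorem \ref{D} fails for $\cP$. Since $\cP$ is diffuse, Proposition \ref{regular} excludes alternative (2). So every bounded, weakly null, asymptotically central sequence in $\cP$ tends to $0$ in $\|\cdot\|_2$. This implies that the center of $\cP$ is atomic and that no factor summand of $\cP$ has property Gamma.
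\end{proof}

\subsection{Primeness and unique prime factorization}

We use two results of Connes \cite[Theorem 2.1 and Corollary 2.3]{Connes}. First, for a full $\mathrm{II}_1$-factor $\cP$, the C$^\ast$-algebra generated by the left and right actions on $L^2(\cP)$ contains the compact operators. Second, a tensor product of two $\mathrm{II}_1$-factors is full if and only if both of them are. The way in which fullness turns relative amenability into intertwining below follows Isono and Marrakchi \cite{IM}.

\begin{proposition}\label{side}
Let $M$ be a Hecke factor and let $N$ be $\C$ or a full $\mathrm{II}_1$-factor. If $M\ot N=\cP\ot\cQ$ for $\mathrm{II}_1$-factors $\cP$ and $\cQ$, then $\cP\prec N$ or $\cQ\prec N$.
\end{proposition}

\begin{proof}
Write $M=z\Nq$, so that $M\ot N=z\M$, and put
\[
\mathcal H=zL^2(\langle\M,e_N\rangle)z=L^2(\langle M\ot N,e_N\rangle).
\]
By Theorem \ref{popa}(3) it does not matter whether we intertwine into $N$ inside $\M$ or inside $z\M$. Assume that $\cQ\nprec N$. Then Theorem \ref{D} applies to $\cP$, with a sequence of unitaries $v_n\in\cQ$. In case (2), Proposition \ref{regular} gives $\cP\prec N$.

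In case (1) we have $\cP p_0\cong\cP$, so the $\cP$-bimodule $\mathcal H$ weakly contains $L^2(\cP)$. Conversely, since $M$ is a factor, the expectation of $M\ot N$ onto $N$ is a pointwise $\|\cdot\|_2$-limit of convex combinations of conjugations by unitaries of $M$. The $(M\ot N)$-bimodule $\mathcal H$ is generated by a vector with coefficients $(x,y)\mapsto\tau(x\E_N(y))$, so it is weakly contained in $L^2(M\ot N)$. As a $\cP$-bimodule the latter is a multiple of $L^2(\cP)$.

Thus $\mathcal H$ is a faithful representation of the C$^\ast$-algebra generated by the two actions on $L^2(\cP)$. By Corollary \ref{full} and Connes' results, $\cP$ is full and this algebra contains the projection onto $\C1$. The image of that projection on $\mathcal H$ is non-zero, and its range consists of $\cP$-central vectors. Hence $\cP\prec N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The decomposition is Corollary \ref{full}. No $\mathrm{II}_1$-factor intertwines into $\C$, so Proposition \ref{side} with $N=\C$ shows that every $M_i$ is prime.
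\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We argue by induction on $n$, as in \cite{OP1} and \cite{HI}. The case $n=0$ is trivial. For $n\geq1$ put $\widehat N=M_1\ot\cdots\ot M_{n-1}\ot N$, which is $\C$ or full, and let $M_n\ot\widehat N=\cP\ot\cQ$. By Proposition \ref{side} and symmetry we may assume that $\cQ\prec\widehat N$. Passing to relative commutants reverses intertwining \cite[Lemma 3.5]{Vaes}, so $M_n\prec\cP$.

By \cite[Proposition 12]{OP1}, a subfactor with factorial relative commutant which intertwines into $\cP$ is unitarily conjugate into $\cP^t$ for some identification $\cP\ot\cQ=\cP^t\ot\cQ^{1/t}$. After passing to an equivalent decomposition we thus have $M_n\subseteq\cP$. Then $\cP=M_n\ot\cP_0$ for the factor $\cP_0=M_n'\cap\cP$, and $\widehat N=\cP_0\ot\cQ$. If $\cP_0$ is a matrix algebra, our decomposition is equivalent to $M_n\ot\widehat N$. Otherwise, apply the induction hypothesis to $\widehat N=\cP_0\ot\cQ$ and tensor the first component with $M_n$.
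\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $q_s+1$ be the number of chambers in a panel of type $s$. By the Bruhat decomposition, the convolution algebra of compactly supported $B$-bi-invariant functions on $G$ is $\C_q[W]$, and the commutant of the representation on $\ell^2(G/B)$ is its completion $\Nq$ (see \cite{Dymara}, \cite{RS}). Now apply Theorem \ref{A}.
\end{proof}

\begin{remark}\label{near1}
For $q$ close to $1$ the algebra $\Nq$ is itself a prime factor. Indeed, $W$ has infinite conjugacy classes \cite{Cornulier} and is acylindrically hyperbolic \cite{CF}, \cite{Sisto}, so it is not inner amenable \cite[Theorem 8.14]{DGO}. This says that for $q=1$ the operator $\sum_{s\in S}(T_s-T_s^r)^2$ is bounded below on $\ell^2(W)\ominus\C\delta_e$. By \eqref{generators} the operator depends on $q$ continuously in norm, and it always annihilates $\delta_e$. So for $q$ near $1$ its kernel is $\C\delta_e$, and the center of $\Nq$ is trivial.
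\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BCC} M. Borst, M. Caspers, E. Chen, \emph{Rigid graph products}, preprint, 2024.

\bibitem{BCW} M. Borst, M. Caspers, M. Wasilewski, \emph{Bimodule coefficients, Riesz transforms on Coxeter groups and strong solidity}, arXiv:2109.00588.

\bibitem{BO} N. Brown, N. Ozawa, \emph{C$^\ast$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{CF} P.-E. Caprace, K. Fujiwara, \emph{Rank-one isometries of buildings and quasi-morphisms of Kac-Moody groups}, Geom. Funct. Anal. 19 (2010).

\bibitem{CL} P.-E. Caprace, J. L\'ecureux, \emph{Combinatorial and group-theoretic compactifications of buildings}, Ann. Inst. Fourier 61 (2011).

\bibitem{CM} P.-E. Caprace, T. Marquis, \emph{Open subgroups of locally compact Kac-Moody groups}, Math. Z. 274 (2013).

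\bibitem{Caspers} M. Caspers, \emph{Absence of Cartan subalgebras for right-angled Hecke von Neumann algebras}, Anal. PDE 13 (2020).

\bibitem{CKL} M. Caspers, M. Klisse, N. S. Larsen, \emph{Graph product Khintchine inequalities and Hecke C$^\ast$-algebras: Haagerup inequalities, (non)simplicity, nuclearity and exactness}, J. Funct. Anal. 280 (2021).

\bibitem{CSS} I. Chifan, R. de Santiago, W. Sucpikarnon, \emph{Tensor product decompositions of $\mathrm{II}_1$ factors arising from extensions of amalgamated free product groups}, Comm. Math. Phys. 364 (2018).

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{Cornulier} Y. de Cornulier, \emph{Semisimple Zariski closure of Coxeter groups}, J. Group Theory 12 (2009).

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

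\bibitem{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Deodhar} V. V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982).

\bibitem{Dyer} M. Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra 135 (1990).

\bibitem{Dymara} J. Dymara, \emph{Thin buildings}, Geom. Topol. 10 (2006).

\bibitem{Exel} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Mathematical Surveys and Monographs 224, Amer. Math. Soc., 2017.

\bibitem{Garncarek} \L. Garncarek, \emph{Factoriality of Hecke-von Neumann algebras of right-angled Coxeter groups}, J. Funct. Anal. 270 (2016).

\bibitem{Ge} L. Ge, \emph{Applications of free entropy to finite von Neumann algebras, II}, Ann. of Math. 147 (1998).

\bibitem{HI} C. Houdayer, Y. Isono, \emph{Unique prime factorization and bicentralizer problem for a class of type III factors}, Adv. Math. 305 (2017).

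\bibitem{IPP} A. Ioana, J. Peterson, S. Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. 200 (2008).

\bibitem{IM} Y. Isono, A. Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{Klisse} M. Klisse, \emph{Topological boundaries of connected graphs and Coxeter groups}, arXiv:2010.03414.

\bibitem{Krammer} D. Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009).

\bibitem{Lecureux} J. L\'ecureux, \emph{Amenability of actions on the boundary of a building}, Int. Math. Res. Not. (2010).

\bibitem{Ozawa} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math. 192 (2004).

\bibitem{Ozawa2} N. Ozawa, \emph{Weakly exact von Neumann algebras}, J. Math. Soc. Japan 59 (2007).

\bibitem{OP1} N. Ozawa, S. Popa, \emph{Some prime factorization results for type $\mathrm{II}_1$ factors}, Invent. Math. 156 (2004).

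\bibitem{OP2} N. Ozawa, S. Popa, \emph{On a class of $\mathrm{II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010).

\bibitem{Popa} S. Popa, \emph{Strong rigidity of $\mathrm{II}_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. 165 (2006).

\bibitem{RS} S. Raum, A. Skalski, \emph{Factorial multiparameter Hecke von Neumann algebras and representations of groups acting on right-angled buildings}, J. Math. Pures Appl. 172 (2023).

\bibitem{Sisto} A. Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. 742 (2018).

\bibitem{Vaes} S. Vaes, \emph{Explicit computations of all finite index bimodules for a family of $\mathrm{II}_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{Negative} \emph{Primeness for von Neumann algebras arising from negatively curved groups}, preprint, arXiv:2612.21612.

\end{thebibliography}

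\end{document}
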